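\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,paralist}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Maximal equicontinuous generic factors and finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keller proved that a group action on a compact metrizable space has a unique
maximal equicontinuous generic factor (MEGF) if it preserves an ergodic
probability measure of full support. His proof passes through the regional
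proximal relation and the pseudometrics of McMahon and Auslander. We give a
short proof from first principles. One covering lemma produces countably many
sets of transitive points, and the MEGF is a countable joining of factors that
keep pairs of these sets at positive distance. The argument applies to any
acting group and to every transitive system with an invariant probability
measure of full support, ergodic or not.
\end{abstract}

\section{Introduction}

Let a group $G$ act on a compact metrizable space $X$, and suppose that the set
$X_t$ of points with dense orbit is non-empty. A single fixed point forces the
maximal equicontinuous factor of such a system to be trivial. This happens for
the subshift of the square-free numbers and for many other weak model sets, in
spite of their rich almost periodic structure. The \emph{equicontinuous generic
factors} of Huang and Ye \cite{HY} avoid this obstruction, because their factor
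maps need only be defined on $X_t$. Keller \cite[Theorems 2.1 and 2.4]{Keller}
showed that every ergodic topological dynamical system has a \emph{maximal
equicontinuous generic factor (MEGF)}, and he computed it for weak model sets.

The difficulty is that $X_t$ need not be compact. The joining of all
equicontinuous generic factors may therefore fail to be metrizable, and two
factors with the same fibres in $X_t$ need not be isomorphic
(Example~\ref{ex:none}). Keller, building on McMahon \cite{McMahon} and
Auslander \cite{Auslander}, attaches a pseudometric to each closed invariant
subset of $X^2$. He shows that these pseudometrics are continuous and totally
bounded on $X_t$, identifies their common zero set with the regional proximal
relation and with the equicontinuous structure relation, and selects countably
many of them. Seven lemmas and an intermediate theorem precede the construction
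of the factor. I know of no other proof in the literature. For abelian $G$ one
could also imitate the description of the maximal equicontinuous factor by
eigenfunctions \cite[Section 3]{ABKL}, which rests on the structure theory of
equicontinuous systems and on character theory. The existence proof below uses
none of these tools. It needs countable products of compact metric spaces and
the extension of uniformly continuous maps.

In Section~\ref{sec:EGF} we fix the terminology and state the theorem.
Subsection~\ref{subsec:measure} contains the only lemma, which covers $X_t$ by
finitely many sets with small image in a given factor, all taken from one
countable family. Its proof is the familiar packing argument of Ruzsa's
covering lemma \cite{Ruzsa}. In dynamics this argument expresses the
syndeticity of return times, exploited by Glasner and Weiss \cite{GW} (see also
\cite{DG}), and Keller uses a version of it inside a given factor to prove total
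boundedness \cite[Lemma 2.4]{Keller}. The point here is to do the packing in $X$,
where it serves all factors at once.

In Subsection~\ref{subsec:existence} we deduce the theorem. Obtaining maximal
factors from products is classical, see \cite{Hauser} for a recent instance, and
the choice of countably many witnesses resembles \cite[Lemma 2.7]{Keller}. Our
witnesses separate the sets from the lemma instead of points, and this yields
the universal property directly. Keller's results on the regional proximal
relation and on weak mixing \cite[Theorems 2.3 and 2.2]{Keller} are separate
statements, which we neither use nor reprove. Subsection~\ref{subsec:hypotheses}
comments on the hypotheses.

\section{Equicontinuous generic factors}\label{sec:EGF}

A \emph{system} $(X,G)$ is an action of an arbitrary group $G$ by homeomorphisms
of a non-empty compact metrizable space $X$. It is \emph{transitive} if
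$X_t:=\{x\in X:\overline{Gx}=X\}$ is non-empty. Every non-empty invariant subset
of $X_t$ is dense in $X$. We fix a countable base $\cU$ of $X$ consisting of
non-empty open sets, so that
\begin{equation}\label{eq:Xt}
X_t=\bigcap_{U\in\cU}\ \bigcup_{g\in G}gU .
\end{equation}

\begin{definition}
A transitive system that preserves a Borel probability measure $\lambda$ of full
support is an \emph{$E$-system}. A system that preserves an ergodic Borel
probability measure $\lambda$ of full support is \emph{ergodic}.
\end{definition}

\begin{remark}\label{rem:ergodic}
Ergodic systems are $E$-systems. Indeed, each union in \eqref{eq:Xt} is open,
invariant and of positive measure, so ergodicity gives $\lambda(X_t)=1$.
\end{remark}

Every equicontinuous system $(Y,G)$ will carry a compatible $G$-invariant metric
$d\leqslant1$, for instance $d(y,y')=\sup_g d_0(gy,gy')$ for a compatible metric
$d_0\leqslant1$. If such a system is transitive, then it is minimal, because
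$g_ny_0\to y$ implies $g_n^{-1}y\to y_0$. A \emph{homomorphism} is a continuous
equivariant map, and a \emph{factor map} is a surjective homomorphism.

\begin{definition}[\cite{HY,Keller}]\label{def:MEGF}
An \emph{equicontinuous generic factor} of a transitive system $(X,G)$ is a
homomorphism $\rho:X_t\to Y$ into a minimal equicontinuous system $(Y,G)$. Such a
factor $\pi:X_t\to Z$ is \emph{maximal} if every equicontinuous generic factor
$\rho:X_t\to Y$ has the form $\rho=\pi'\circ\pi$ with a factor map $\pi':Z\to Y$.
\end{definition}

\begin{theorem}[Keller]\label{theo:main}
Every ergodic system has an MEGF, which is unique up to isomorphism.
\end{theorem}

\noindent
By Remark~\ref{rem:ergodic} this is contained in Theorem~\ref{theo:detailed}
below.

\subsection{The role of the invariant measure}\label{subsec:measure}

Let $X_0\subseteq X_t$ be non-empty and invariant, and let $\rho:X_0\to Y$ be a
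homomorphism into an equicontinuous system. For every $\epsilon>0$ there is
$U\in\cU$ such that
\begin{equation}\label{eq:small}
\diam\rho(gU\cap X_0)\leqslant\epsilon\quad\text{for all }g\in G.
\end{equation}
Indeed, continuity of $\rho$ at one point gives this for the identity of $G$, and
$\rho(gU\cap X_0)=g\rho(U\cap X_0)$ is isometric to $\rho(U\cap X_0)$.

\begin{lemma}\label{lemma:cover}
Let $(X,G)$ be an $E$-system. There is a countable family $\cA$ of non-empty
subsets of $X_t$ with the following property. For every equicontinuous generic
factor $\rho$ and every $\epsilon>0$, the set $X_t$ is covered by finitely many
$A\in\cA$ with $\diam\rho(A)\leqslant3\epsilon$.
\end{lemma}

\begin{proof}
A set $U\in\cU$ has at most $1/\lambda(U)$ pairwise disjoint translates. Fix a
maximal family $g_1U,\dots,g_kU$ of pairwise disjoint translates, and put
\[
A_{U,i}:=X_t\cap\bigcup\{gU:\ g\in G,\ gU\cap g_iU\neq\emptyset\}
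\qquad(i=1,\dots,k).
\]
Each point of $X_t$ lies in a translate of $U$, and by maximality this translate
meets some $g_iU$. Hence $A_{U,1},\dots,A_{U,k}$ cover $X_t$. Let $\cA$ consist
of all these sets, for all $U\in\cU$.

Given $\rho$ and $\epsilon$, choose $U$ as in \eqref{eq:small} with $X_0=X_t$.
Let $x,y\in A_{U,i}$, say $x\in gU$ and $y\in hU$, where $gU$ and $hU$ meet
$g_iU$. Being dense, $X_t$ contains points $x'\in gU\cap g_iU$ and
$y'\in hU\cap g_iU$. Then
\[
d(\rho x,\rho y)\leqslant
d(\rho x,\rho x')+d(\rho x',\rho y')+d(\rho y',\rho y)\leqslant3\epsilon.
\qedhere
\]
\end{proof}

\subsection{Existence and uniqueness of the MEGF}\label{subsec:existence}

We now prove the detailed form of Theorem~\ref{theo:main}. It corresponds to
\cite[Theorem 2.4]{Keller}, where it is assumed in addition that $\lambda$ is
ergodic and that $\lambda(X_0)=1$. Concerning part c), see also
Remark~\ref{rem:nonabelian}.

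\begin{theorem}\label{theo:detailed}
Let $(X,G)$ be an $E$-system.
\begin{compactenum}[a)]
\item There is an MEGF $\pi:X_t\to Z$, with $Z$ compact and metrizable, and it is
unique up to isomorphism.
\item Let $X_0\subseteq X_t$ be non-empty and invariant. Every homomorphism
$\rho:X_0\to Y$ into a minimal equicontinuous system extends to a homomorphism on
$X_t$, and $\rho=\pi'\circ\pi|_{X_0}$ for a factor map $\pi':Z\to Y$.
\item $(Z,G)$ is isomorphic to a minimal action by translations on a homogeneous
space of a compact metrizable group. If $G$ is abelian, it is isomorphic to a
minimal action by translations on a compact metrizable abelian group.
\end{compactenum}
\end{theorem}

\begin{proof}
a) Say that an equicontinuous generic factor $\rho$ \emph{separates} the pair
$(A,B)\in\cA^2$ if
\[
\dist(\rho A,\rho B):=\inf\{d(\rho x,\rho y):x\in A,\ y\in B\}>0 .
\]
List the pairs in $\cA^2$ in a sequence, with repetitions allowed. Let
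$\rho_n:X_t\to Y_n$ be an equicontinuous generic factor that separates the $n$-th
pair if there is one, and the one-point factor otherwise. Equip the compact space
$\prod_{n\geqslant1}Y_n$ with the diagonal action and the invariant metric
$\sum_n2^{-n}d(y_n,y_n')$, and define
\[
\pi(x):=(\rho_nx)_{n\geqslant1},\qquad Z:=\overline{\pi(X_t)} .
\]
Then $\pi$ is a homomorphism, and it maps any orbit in $X_t$ to a dense orbit in
$Z$. So $\pi:X_t\to Z$ is an equicontinuous generic factor. By construction,
\begin{equation}\label{eq:separates}
\text{$\pi$ separates each pair in $\cA^2$ that is separated by some
equicontinuous generic factor.}
\end{equation}

To prove maximality, let $\rho:X_t\to Y$ be any equicontinuous generic factor and
let $\epsilon>0$. Take a cover $A_1,\dots,A_k$ as in Lemma~\ref{lemma:cover}, and
choose $\delta>0$ smaller than all non-zero numbers among the finitely many
$\dist(\pi A_i,\pi A_j)$. Suppose that $x\in A_i$, $y\in A_j$ and
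$d(\pi x,\pi y)<\delta$. Then $\dist(\pi A_i,\pi A_j)=0$, so
$\dist(\rho A_i,\rho A_j)=0$ by \eqref{eq:separates}, and hence
\[
d(\rho x,\rho y)\leqslant\diam\rho(A_i)+\diam\rho(A_j)\leqslant6\epsilon .
\]
As $\epsilon$ was arbitrary, $\pi x\mapsto\rho x$ is a well defined, uniformly
continuous map on $\pi(X_t)$. Its continuous extension $\pi':Z\to Y$ is
equivariant because $\pi(X_t)$ is dense, and onto because $(Y,G)$ is minimal.
Thus $\pi$ is maximal.

If $\rho$ is maximal too, then also $\pi=\pi''\circ\rho$ for a factor map
$\pi'':Y\to Z$. The maps $\pi''\circ\pi'$ and $\pi'\circ\pi''$ are the identity
on the dense sets $\pi(X_t)$ and $\rho(X_t)$, respectively, so $\pi'$ is an
isomorphism.

\medskip\noindent
b) For $\epsilon>0$ choose $U$ as in \eqref{eq:small}. By \eqref{eq:Xt}, each
$x\in X_t$ has a neighbourhood of the form $gU$. As $\epsilon$ is arbitrary,
$\rho$ maps all sequences in the dense set $X_0$ that converge to $x$ to Cauchy
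sequences with a common limit $\bar\rho(x)$. The map $\bar\rho:X_t\to Y$ extends
$\rho$. It is continuous, since $\bar\rho(gU\cap X_t)$ lies in the closure of
$\rho(gU\cap X_0)$ and so has diameter at most $\epsilon$. It is equivariant
because $X_0$ is dense. Now apply a) to $\bar\rho$.

\medskip\noindent
c) This is a standard property of minimal equicontinuous systems
\cite{Auslander}, and we recall the argument. The isometry group of $Z$ is
compact and metrizable by the Arzel\`a--Ascoli theorem. Let $K$ be the closure of
the image of $G$ in it, and let $L\subseteq K$ be the stabilizer of a point $z$.
The orbit $Kz$ is closed and dense, so $kL\mapsto kz$ is an equivariant
homeomorphism from $K/L$ onto $Z$. If $G$ is abelian, so is $K$. Then $L$ fixes
every point of $Kz=Z$ and is therefore trivial.
\end{proof}

\subsection{Remarks on the hypotheses}\label{subsec:hypotheses}

\begin{remark}\label{rem:nonabelian}
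In \cite[Theorem 2.4a]{Keller} the MEGF is described as a group translation
without an assumption on $G$. For non-abelian groups this has to be read as in
part c) above. For example, the action of $SO(3)$ on the sphere $S^2$ is ergodic
and is its own MEGF. Every rotation has a fixed point, whereas a translation of a
group that has a fixed point is the identity.

One may instead admit only translations on compact metrizable groups as factors
in Definition~\ref{def:MEGF}. Then the proofs of a) and b) apply unchanged and
give a maximal factor in that class, because up to isomorphism the class is
closed under countable products and passage to orbit closures.
\end{remark}

\begin{remark}
The measure served only to find finitely many translates of $U$ such that every
translate of $U$ meets one of them. So Theorem~\ref{theo:detailed} holds for
every transitive system in which the sets $\{g:gU\cap U\neq\emptyset\}$,
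$U\in\cU$, are syndetic, in the sense that finitely many left translates of each
of them cover $G$.
\end{remark}

\begin{example}\label{ex:none}
Transitivity alone does not suffice. Let $\Z$ act by translation on its one-point
compactification $X$, so that $X_t=\Z$ is discrete. For each $\zeta$ on the unit
circle that is not a root of unity, $\rho_\zeta(n):=\zeta^n$ is an injective
equicontinuous generic factor. An MEGF $\pi:X_t\to Z$ would give functions
$f_\zeta\in C(Z)$ with $\rho_\zeta=f_\zeta\circ\pi$, and then
\[
\|f_\zeta-f_\xi\|_\infty\geqslant\sup_{n\in\Z}|(\zeta/\xi)^n-1|\geqslant1
\qquad(\zeta\neq\xi).
\]
This is impossible, since there are uncountably many $\zeta$ and $C(Z)$ is
separable for compact metrizable~$Z$.
\end{example}

\end{document}
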